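\documentclass[11pt]{amsart}

\usepackage[letterpaper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\numberwithin{equation}{section}

\newcommand\R{\mathbb R}
\newcommand\X{\mathcal X}
\newcommand\V{\mathcal V}
\newcommand\E{\mathcal E}
\newcommand\Y{\mathcal Y}
\newcommand\N{\mathcal N}
\newcommand\F{\mathcal F}
\newcommand\one{\mathbf 1}
\newcommand\eps{\varepsilon}
\newcommand\im{\operatorname{Im}}

\title[Controllability of semilinear waves on metric graphs]{Exact controllability of semilinear wave equations on metric graphs with cycles}
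\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider boundary control of the defocusing cubic wave equation on an arbitrary finite metric graph. If the graph has no hidden symmetry, in the sense of equitable partitions, then a control at a single vertex steers any state in $H^2\times H^1$ exactly to any other. For a constant potential this condition is also necessary. The result covers graphs on which the linear equation is not even approximately controllable.
\end{abstract}

\maketitle

\section{Introduction}

Throughout the paper $\Omega$ is a connected metric graph with finitely many edges of finite length, $V$ is its vertex set, and $\emptyset\neq\Gamma_0\subset\Gamma\subset V$. Our object is the defocusing cubic wave equation
\begin{equation}\label{eq}
\begin{cases}
(\partial_t^2-\partial_x^2)u+q(x)u+a(x)u^3=0, & x\in\Omega\setminus V,\\
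u|_{\Gamma_0}=f(t),\quad u|_{\Gamma\setminus\Gamma_0}=0,\\
\text{Kirchhoff--Neumann conditions on } V\setminus\Gamma,
\end{cases}
\end{equation}
where the boundary value $f$ is at our disposal.

\smallskip
\emph{Control Problem.} For which graphs and which sets $\Gamma_0$ can $f$ steer \eqref{eq} from any given state to any other?

\smallskip
For the linear equation with Dirichlet data at the leaves, the graph must be a tree and at most one leaf may be left uncontrolled. This is the geometry in which Avdonin, Lassas, Lu, Nursultanov and Oksanen \cite{ALLNO} solve the inverse problem for the cubic equation. The loss of controllability is a basic obstacle to carrying the control and inverse theory of trees over to other graphs. We show that the nonlinear equation does not share this obstacle. Whatever the number of cycles and leaves, one control is enough unless the graph has a symmetry.

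\subsection{Control problems for linear and nonlinear equations on metric graphs}
The linear theory on trees is presented in \cite{AI,DZ,LLS}, and it underlies the solution of inverse problems there, see \cite{AK}. Exact boundary controllability fails in the presence of a cycle or of two uncontrolled Dirichlet leaves, see \cite{AI,AEL}. With one control, D\'ager and Zuazua \cite{DZ} obtain controllability in weighted spaces that depend on arithmetic properties of the lengths, provided that every eigenfunction is visible from the controlled vertex. Exact controllability on general graphs has been achieved by adding controls at interior vertices \cite{AZ,AE} or on sufficiently many edges \cite{ADJL}.

The results for nonlinear waves on intervals \cite{Z,CT}, domains \cite{DLZ} and trees \cite{GL} concern geometries in which the linear equation is already controllable. Two general methods use a nonlinearity to gain controllability. One is Coron's return method, together with power series expansions \cite{C,CC}. It was applied to two coupled wave equations with an internal control in \cite{Zh}. The other is the saturation method of Agrachev and Sarychev \cite{AS}, which gives approximate controllability by distributed forces; see \cite{BDP} for Klein--Gordon equations on manifolds. Nersesyan \cite{Ne} recently combined global approximate and local exact controllability for a Schr\"odinger equation on the circle with bilinear controls. We know of no earlier result in which a nonlinearity overcomes the obstruction caused by the cycles or the uncontrolled leaves of a network.

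\subsection{Main result}
We assume that the vertices in $\Gamma\setminus\Gamma_0$ have degree $1$. Those in $\Gamma_0$ may have any degree. The Kirchhoff--Neumann conditions require that $u$ is continuous and that the sum $\partial u$ of its outgoing derivatives vanishes. The coefficients are continuous on $\Omega$, with
\[
q\ge0,\qquad a>0,\qquad a\in C^1 \text{ on each closed edge}.
\]
Let $L=-\partial_x^2+q$ with Dirichlet conditions on $\Gamma$ and Kirchhoff--Neumann conditions elsewhere. It is a positive definite operator, and we put
\[
\X^s=D(L^{s/2})\times D(L^{(s-1)/2}).
\]
Thus $\X^1$ is the energy space, and $\X^2$ is $H^2\times H^1$ with the vertex conditions. We write $u[t]=(u(\cdot,t),\partial_tu(\cdot,t))$. A \emph{control} is a function $f\in H^1_0(0,T)=H^1_0((0,T);\R^{\Gamma_0})$. For $X\in\X^1$, problem \eqref{eq} has a unique finite energy solution with $u[0]=X$, and we say that $f$ \emph{steers} $X$ to $u[T]$.

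\begin{definition}\label{def-eq}
Insert finitely many vertices of degree $2$ into $\Omega$. Partition the vertices into classes so that each point of $\Gamma_0$ is a class and $\Gamma\setminus\Gamma_0$, if nonempty, is a class. Two directed edges have the same \emph{type} if they start in the same class, end in the same class, have the same length, and carry the same function $a$ of arc length. The partition is \emph{equitable} if, for any two vertices $x,y\notin\Gamma$ of one class, each type makes up the same fraction of the edges leaving $x$ as of those leaving $y$.

We call $\Omega$ \emph{asymmetric} (with respect to $\Gamma_0$, $\Gamma$ and $a$) if in every equitable partition the classes outside $\Gamma$ are single points.
\end{definition}

This adapts a notion from algebraic graph theory, which is a known obstruction to controllability of finite-dimensional linear networks \cite{RJME}. A nontrivial isometry preserving $a$ and $\Gamma$ and fixing $\Gamma_0$ pointwise violates asymmetry.

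\begin{theorem}\label{main}
Let $\Omega$ be asymmetric. For every $R>0$ there is $T>0$ such that, for any $X,X'\in\X^2$ of norm at most $R$, some $f\in H^1_0(0,T)$ steers $X$ to $X'$. Moreover, the states reachable from any $X\in\X^1$ are dense in $\X^1$.
\end{theorem}

For the wave and Klein--Gordon equations this answers the Control Problem completely.

\begin{theorem}\label{iff}
If $q$ is constant, the following are equivalent.
\begin{enumerate}
\item $\Omega$ is asymmetric.
\item Every state in $\X^2$ can be steered to every other.
\item The states reachable from rest are dense in $\X^1$.
\end{enumerate}
\end{theorem}

We also solve the inverse problem for an unknown initial state.

\begin{corollary}\label{inverse}
Let $\Omega$ be asymmetric. If two initial states in $\X^2$ produce the same Neumann data $\partial u|_{\Gamma_0}$ for every control, then they are equal.
\end{corollary}

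\begin{remark}
(i) Suppose that $\Omega$ has no loops (edges with equal endpoints) and no vertices of degree $2$ outside $\Gamma$. Then it is asymmetric for all $\Gamma_0$ and $a$ as soon as the lengths avoid finitely many hyperplanes, see Proposition \ref{generic}. The lengths $1,3,9,\dots$ are an example.

(ii) Let $q$ be constant and let $\Omega$ contain a cycle with integer edge lengths. The functions $\sin 2\pi ks$ on the cycle, extended by zero, are eigenfunctions with zero Neumann data. For $a=0$ no control acts on these modes, so approximate controllability and Corollary \ref{inverse} both fail. For $a>0$, the projection onto these modes of a state reachable from rest lies in $\X^2$, by Lemma \ref{flow}. Hence $\X^2$ cannot be replaced in Theorem \ref{main} by $\X^s$ with $s<2$.

(iii) We do not estimate the control time. We also leave open the case in which $\Omega$ is not asymmetric and a nonconstant $q$ breaks the symmetry.
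\end{remark}

The proof has three parts. First, interacting geometric optics waves are shown to imitate a force placed anywhere on the graph. This follows the philosophy of \cite{AS}. The difficulty is to localize the force, since every wave is scattered over the whole graph. Second, in the spirit of the return method, we construct a trajectory from rest to rest along which the linearized equation is exactly controllable in $\X^2$. We use higher order linearization, as in \cite{KLU,ALLNO}, and slowly varying controls, as in \cite{CT}. The wave acts as a potential, and one derivative is gained as in bilinear control \cite{B}. Third, the errors left by the first part are small only in the weak topology, and we remove them by running through the closed trajectory many times.

Section \ref{prel} collects facts on the linear equation. The three parts of the proof occupy Sections \ref{go}, \ref{lin} and \ref{general}. The properties of the direct problem that we use are proved in Section \ref{direct}.

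\section{Preliminaries on the linear wave equation}\label{prel}

\subsection{Function spaces}
Let $\varphi_j$, $j\ge1$, be a real orthonormal eigenbasis with $L\varphi_j=\omega_j^2\varphi_j$ and $\omega_j>0$. Put $\omega_{-j}=-\omega_j$ and $\varphi_{-j}=\varphi_j$. The number of $\omega_j$ in an interval of length $1$ is bounded \cite{BK}. By variation of constants, on each edge
\begin{equation}\label{eigen}
\varphi_j(s)=A_je^{i\omega_js}+B_je^{-i\omega_js}+O(|\omega_j|^{-1}),\qquad A_j,B_j=O(1).
\end{equation}
For a state $X=(u_0,u_1)$ we use the coordinates and norms
\[
X_j=\int_\Omega(u_1-i\omega_ju_0)\varphi_j\,dx,\qquad \|X\|_s^2=\sum_j|\omega_j|^{2s-2}|X_j|^2 .
\]
The linear flow $U(t)$ multiplies $X_j$ by $e^{-i\omega_jt}$. On a compact time interval $I$ we put
\[
\E=C(I;H^1(\Omega))\cap C^1(I;L^2(\Omega)),\qquad \Y=W^{1,1}(I;L^2(\Omega)),
\]
where functions in $H^1(\Omega)$ are continuous on $\Omega$. The embedding $\E\subset C(\Omega\times I)$ is compact.

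Consider the linear equation, that is, $a=0$. We denote by $Wf$ its solution with boundary value $f$, and by $GS$ its solution with source $S$ and zero boundary value, both vanishing for $t\ll0$. With the convention $\hat h(z)=\int e^{izt}h(t)\,dt$, a source that vanishes after time $T$ gives
\begin{equation}\label{moment}
(GS)[T]_j=e^{-i\omega_jT}\int_\Omega\hat S(x,\omega_j)\varphi_j(x)\,dx .
\end{equation}
For $q=0$ we write $W_0$ and $G_0$. A \emph{free solution} is a finite energy solution of $\Box v:=(\partial_t^2-\partial_x^2)v=0$ with homogeneous vertex conditions. The standard basis of $\R^{\Gamma_0}$ is denoted by $1_\gamma$.

\subsection{Walks}
A wave arriving at $x\notin\Gamma$ is transmitted to each other edge with coefficient $2/\deg x$ and is reflected with coefficient $2/\deg x-1$. At $x\in\Gamma$ it is only reflected, with coefficient $-1$. For a walk $p$, which may turn back at vertices, let $|p|$ be its length and $\tau(p)$ the product of the coefficients along it. Points inside edges have degree $2$. By d'Alembert's formula,
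\begin{equation}\label{walk}
\sum_{p:\,y\to x}\tau(p)\,m(t-|p|)=
\begin{cases}
\deg(y)\,G_0(\delta_y m')(x,t), & y\notin\Gamma,\\
W_0(m1_y)(x,t), & y\in\Gamma_0 .
\end{cases}
\end{equation}
Integrating in $y$, and solving a Volterra equation to include $q$, we get on bounded time intervals
\begin{equation}\label{green}
\|Wf\|_\infty\le C\|f\|_\infty,\qquad
\|GS\|_\infty\le C\int_\Omega\sup_t\Big|\int_{-\infty}^tS(y,s)\,ds\Big|\,dy\le C\|S\|_{L^1}.
\end{equation}

Let $d$ be the distance on $\Omega$ and $r(x)=d(x,\Gamma_0)$. The vertices and the local maxima of $r$ cut $\Omega$ into finitely many \emph{monotone arcs}, on which $r$ is an arc length parameter.

\subsection{The characteristic function}\label{char}
The symbols of $G$ and $W$ are $\hat G(z)=(L-z^2)^{-1}$ and the solution operator $\hat W(z)$ of the corresponding Dirichlet problem. On each edge, write a solution of $-\psi''+q\psi=z^2\psi$ in the basis with Cauchy data $(1,0)$ and $(0,z)$. Let $\Delta(z)$ be the determinant of the vertex conditions, with each condition on derivatives divided by $z$. There are at most as many such conditions as edges, so $\Delta$ is entire. Its zeros are the $\omega_j$ and possibly $0$. By Cramer's rule $\Delta\hat W$ and $\Delta\hat G$ are entire, and
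\begin{equation}\label{cramer}
|\Delta(z)|+\|\Delta(z)\hat W(z)\|_{\mathbb C^{\Gamma_0}\to L^\infty}+\|\Delta(z)\hat G(z)\|_{L^\infty\to L^\infty}\le Ce^{C|\im z|}.
\end{equation}
For $q=0$ the determinant is a nonzero exponential sum $\Delta_0$, and $\Delta-\Delta_0\to0$ at infinity in horizontal strips. Thus every sequence of real translates of $\Delta$ has a subsequence converging locally uniformly to an entire function $\Delta_*\not\equiv0$. By Hurwitz's theorem $\Delta_*$ has only real zeros. Therefore $\hat W$ and $\hat G$ are bounded on every line $\im z=c\ne0$.

Divide $\Delta_0$ by its term with the lowest exponent, and take the real parts of the coefficients. This gives a delay operator
\[
Dv(t)=v(t)+\sum_i c_iv(t-d_i),\qquad d_i>0,
\]
that annihilates all free solutions. Operators of this kind are used in \cite{DZ}. The multiple $D_k=1-(1-D)^k$ of $D$ has the same form and the same property, and its delays are at least $k\min d_i$.

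\section{Geometric optics on metric graphs}\label{go}

In this section all functions are real and $m$ ranges over $C_c^\infty(\R)$. A \emph{wave generated in} $[t_0,t_1]$ is a locally bounded function on $\Omega\times\R$ that vanishes for $t<t_0$ and is a free solution for $t\ge t_1$.

\begin{definition}
A linear space $\V$ of waves is \emph{saturated} if it has the following properties.
\begin{enumerate}
\item[(S0)] $W_0f\in\V$ for all $f\in C_c^\infty(\R;\R^{\Gamma_0})$.
\item[(S1)] Let $v_n\in\V$ be generated in a fixed interval $[t_0,t_1]$, be uniformly bounded there, and have bounded energy at $t_1$. If $v_n$ converges almost everywhere to a wave $v$, then $v\in\V$.
\item[(S2)] Let $I$ be a compact interval and $M\in L^\infty(\Omega\times I)$. Suppose that for every $\kappa>0$ there is a uniformly bounded sequence $v_n\in\V$, supported in $\Omega\times I$, such that
\[
v_n\rightharpoonup0,\qquad v_n^2\rightharpoonup M_\kappa,\qquad v_n^3\rightharpoonup M
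\]
weakly$^*$ in $L^\infty$, with $\|M_\kappa\|_\infty\le\kappa$. Then $G_0(aM)\in\V$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{sat}
If $\Omega$ is asymmetric, every saturated space contains $G_0S$ for all compactly supported $S\in L^2(\Omega\times\R)$.
\end{proposition}

The intersection of all time translates of a saturated space is saturated. For the proof we therefore fix a saturated $\V$ that is translation invariant. By \eqref{eigen}, $G_0(\delta_ym(t-c))$ depends continuously on $(y,c)$ in the norm of $\E$, and it is zero for $y\in\Gamma$. So (S1) allows us to pass to limits and to integrate with respect to the positions and times of point sources.

\subsection{Amplitudes and their products}
We subdivide edges whenever convenient. A \emph{ray} is a pair $(e,c)$ of a directed edge and the time at which it is entered. An \emph{amplitude} $b$ assigns to each ray a continuous function $b_{e,c}$ of the arc length $s$ on $e$. We require that, for every $C$, only finitely many $b_{e,c}$ with $c\le C$ are nonzero. We call $b$ \emph{finite} if only finitely many are nonzero altogether. Products and the derivative $b'$ are taken ray by ray. On each edge we put
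\[
b*m=\sum b_{e,c}(s)\,m(t-c-s),
\]
summing over the rays in both directions. For a finite amplitude $g$, let $Jg$ be the amplitude with $(Jg)'=g$ whose initial value on each ray is obtained from the final values on the arriving rays by the transmission and reflection coefficients.

We call $b$ \emph{realizable} if there is $T_b$ with the following property. Let $m$ be supported in $[t_0,t_1]$, let $\zeta$ be smooth and periodic with mean $\langle\zeta\rangle=0$, and put $m_n(t)=m(t)\zeta(nt)$. Then there are $v_n\in\V$, generated in $[t_0-T_b,t_1+T_b]$, such that $v_n-b*m_n\to0$ uniformly on bounded time intervals. Realizable amplitudes form a translation invariant linear space.

\begin{lemma}\label{product}
{\rm(i)} If $g$ is a finite $C^1$ amplitude and $G_0(g*m)\in\V$ for all $m$, then $Jg$ is realizable.

{\rm(ii)} If $b_0,b_1,b_2$ are realizable, then $\beta=D_kb_0$ is finite, and $G_0((a\beta b_1b_2)*m)\in\V$ for all $m$.
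\end{lemma}

\begin{proof}
(i) The function $(Jg)*m_n$ is continuous on $\Omega$ and vanishes on $\Gamma$. On the edges,
\[
\Box((Jg)*m_n)=2g*m_n'-g'*m_n .
\]
In the Kirchhoff condition the terms with $m_n'$ cancel. The remaining terms amount to finitely many sources $C\delta_ym_n(t-c)$. The primitive of $m_n$ is $O(1/n)$, so by \eqref{walk} and \eqref{green} we may take $v_n=2G_0(g*m_n')$.

(ii) If $v_n$ realize $b_0$, then $D_kv_n$ realize $\beta$. They are supported within a fixed distance of $[t_0,t_1]$, independent of $m,\zeta,n$. Hence $\beta*m_n\to0$ at later times. Using $m$ of small support, we see that $\beta$ is finite.

Let the support of $m$ be shorter than the nonzero differences of the times $c$ occurring in $\beta$. At each point, at most one ray in each direction contributes to $\beta*m_n$. The phases $t\pm s$ are independent and $\langle\zeta\rangle=0$. So the first three powers of $D_kv_n$ converge weakly$^*$ to
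\[
0,\qquad \langle\zeta^2\rangle\,\beta^2*m^2,\qquad \langle\zeta^3\rangle\,\beta^3*m^3 .
\]
A tall narrow peak minus its mean gives $\langle\zeta^3\rangle=1$ with $\langle\zeta^2\rangle$ arbitrarily small. By (S2), $G_0((a\beta^3)*m^3)\in\V$.

The same argument applies to all linear combinations of $\beta$, $D_lb_1$ and $D_lb_2$. For large $l$ we have $D_lb_i=b_i$ on the rays where $\beta\neq0$. Polarization in the amplitude and in $m$ gives the claim for $m$ of small support. A partition of unity gives it for all $m$.
\end{proof}

\subsection{Point sources}
A \emph{configuration} $\phi$ consists of a finite set $Y\subset\Omega$, weights $\phi(y)\ne0$, and times $t_y$ such that
\begin{equation}\label{spacelike}
|t_y-t_{y'}|<d(y,y'),\qquad y\ne y'.
\end{equation}
We require that either $Y\cap\Gamma=\emptyset$ or $Y$ is a single point of $\Gamma_0$. We make the points of $Y$ vertices. Let $b_\phi$ be the piecewise constant amplitude with
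\[
b_\phi*m=\sum_{y\in Y}\phi(y)\sum_{p:\,y\to x}\tau(p)\,m(t-t_y-|p|),
\]
and call $\phi$ \emph{admissible} if $b_\phi$ is realizable. This holds if $b_\phi*m'\in\V$ for all $m$. Indeed, if $\zeta_1$ is a periodic primitive of $\zeta$, then $m_n=(m\,\zeta_1(nt)/n)'+O(1/n)$. In particular each point of $\Gamma_0$ is admissible. For $Y\cap\Gamma=\emptyset$, formula \eqref{walk} shows that $\phi$ is admissible if
\begin{equation}\label{source}
G_0\Big(\sum_{y\in Y}\deg(y)\,\phi(y)\,\delta_y\,m(t-t_y)\Big)\in\V\quad\text{for all }m .
\end{equation}

For small $\alpha>0$ we define a new configuration $\phi_\alpha$. On every edge $e$ leaving a point $y\in Y$, take the point at the distance $s_e$ given by
\[
\phi(y)^2\int_0^{s_e}a\,ds=\alpha ,
\]
and give it the weight $\phi(y)$ and the time $t_y+s_e$. The next lemma moves a source into the graph.

\begin{lemma}\label{move}
If $\phi$ is admissible, then $\phi_\alpha$ satisfies \eqref{source} for all small $\alpha$. For $Y\cap\Gamma=\emptyset$, admissibility is equivalent to \eqref{source}.
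\end{lemma}

\begin{proof}
Call the rays $(e,t_y)$, with $e$ leaving $y$, \emph{initial}. By \eqref{spacelike} we have $b_\phi=\phi(y)$ on them. The same holds for $\beta=D_kb_\phi$ if $k$ is large. A walk $p$ that leaves $y$ at time $t_y$ runs along a sequence of rays, and we put
\[
A(p)=\int_pa\beta^2\,ds .
\]
For $\chi\in C(\R)$, let $b^\chi$ be the amplitude whose value at a point of a ray is the sum of $\phi(y)\tau(p)\chi(A(p))$ over the walks ending there. Then $b^1=b_\phi$, and
\[
b^\chi=J(a\beta^2b^{\chi'})\qquad\text{if }\chi\text{ is smooth and }\chi(0)=0 .
\]
Apply the two parts of Lemma \ref{product} alternately. By induction on the degree, for every polynomial $\chi$ the amplitude $b^\chi$ is realizable and
\begin{equation}\label{chi}
G_0((a\beta^2b^\chi)*m)\in\V .
\end{equation}
Since $\beta$ is finite, only walks of bounded length occur in \eqref{chi}. By the Weierstrass theorem and (S1), it holds for all continuous $\chi$.

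The function $A$ does not decrease along a walk. So there is $\alpha_0>0$ such that $A(p)\ge\alpha_0$ once $p$ has left its initial ray. If $\chi$ is supported in $(0,\alpha_0)$, only the initial rays contribute to \eqref{chi}, and on them
\[
a\beta^2b^\chi\,ds=\phi(y)\chi(A)\,dA .
\]
Letting $\chi$ tend to $2\delta_\alpha$ gives \eqref{source} for $\phi_\alpha$. Letting $\alpha\to0$ then gives \eqref{source} for $\phi$.
\end{proof}

\begin{lemma}\label{split}
Let $\phi$ be admissible and $Y\cap\Gamma=\emptyset$. Then the restriction of $\phi$ to each level set of $a\phi^2$ is admissible.
\end{lemma}

\begin{proof}
We first show that the configuration $\phi^*$ with weights $1/(a\phi)$ and the same times is admissible. Each point of $\phi_\alpha$ emits one wave away from $y$ and one towards $y$, and the latter is scattered at $y$. Hence $b_{\phi_\alpha}*m$ is the wave obtained by sending from each $y$, along each edge $e$, the signal
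\[
\phi(y)\Big(m(t-t_y)+\sum_{e'}\Big(\frac2{\deg y}-\delta_{ee'}\Big)m(t-t_y-2s_{e'})\Big),
\]
up to a correction of size $O(\alpha)$ on the segments $0<s<s_e$ during the emission. We have $s_{e'}=\alpha/(a\phi^2)(y)+O(\alpha^2)$, and the coefficients in the sum add up to $1$. So the signal equals $(2\phi m-2\alpha\phi^*m')(t-t_y)+O(\alpha^2)$ in $C^1$. By (S1),
\[
\lim_{\alpha\to0}\alpha^{-1}(b_{\phi_\alpha}*m-2b_\phi*m)=-2\,b_{\phi^*}*m'
\]
belongs to $\V$. Thus $\phi^*$ is admissible.

It follows that $(\phi+\lambda\phi^*)^*=\phi/(a\phi^2+\lambda)$ is admissible for every $\lambda>0$. The linear span of these functions contains the required restrictions.
\end{proof}

We call a set admissible if it is so with all weights $1$ and all times $0$. Let $\F$ be the family of admissible finite subsets of $\Omega\setminus\Gamma$. By Lemma \ref{split}, each member of $\F$ is a disjoint union of members on which $a$ is constant. Applying the lemma to $1_Y+2\cdot1_{Y'}$, for two such members with the same value of $a$, we see that $\F$ is closed under intersections, differences and unions. Its minimal nonempty members will be called \emph{atoms}. Atoms are disjoint, and $a$ is constant on each of them.

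\begin{lemma}\label{sets}
{\rm(i)} Let $Y\in\F$, or let $Y$ be a point of $\Gamma_0$. For small $s>0$, the set $Y(s)$ of points at distance $s$ from $Y$ belongs to $\F$.

{\rm(ii)} Let $\{y_1^i,\dots,y_k^i\}\subset\Omega\setminus V$ be atoms with $k$ elements, and let $y_l^i\to y_l$ as $i\to\infty$. Put $n(y)=\#\{l:y_l=y\}$. Then $\{y\notin\Gamma:n(y)/\deg y=c\}\in\F$ for every $c>0$.
\end{lemma}

\begin{proof}
(i) Let $\phi$ be the configuration of $Y$. If $a$ is constant, then $\phi_\alpha$ is a translate in time of $Y(\alpha/a)$, and we are done. In general we must separate the points of $\phi_\alpha$ according to their times.

We keep the notation of the proof of Lemma \ref{move}. By Lemma \ref{split}, $\phi_\alpha$ remains admissible when its weights are changed to $1/a$. Integrate the corresponding sources against $\chi(\alpha)\,d\alpha$, where $\chi$ is a cutoff of small support that equals $1$ near $0$. Since $d\alpha=a\,ds$, we get $G_0(g*m)\in\V$, where $g=\chi(A)$ on the initial rays and $g=0$ on all others. So $Jg$ is realizable, and it equals $s$ at the beginning of each initial ray.

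For a smooth $\chi_1$ supported in a small interval $(0,\alpha_1)$, the amplitude $b^{\chi_1}=J(a\beta^2b^{\chi_1'})$ is realizable by \eqref{chi}. It is supported on the initial rays. Lemma \ref{product}(ii) now provides the source $(a\beta b^{\chi_1}Jg)*m=(a\chi_1(A)s)*m$. Concentrating $\chi_1$, we find that $\phi_\alpha$ is admissible with the weights $s_e$, and hence with the weights $s_e+\lambda$. For generic $\lambda>0$, both $a$ and $s_e$ are constant on each level set of $a(s_e+\lambda)^2$. By Lemma \ref{split} and translation invariance these level sets belong to $\F$. Thus every point of $Y(s)$ lies in a member of $\F$ contained in $Y(s)$.

(ii) Pass to the limit in \eqref{source}. The weights $2n(y)/\deg y$, $y\notin\Gamma$, are admissible, and $a$ is constant on their support. Apply Lemma \ref{split}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sat}]
\emph{Step 1: The spheres $\Sigma_\rho=\{x\notin\Gamma:r(x)=\rho\}$ belong to $\F$.}
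For small $\rho$ this follows from Lemma \ref{sets}(i). If it holds up to and including $\rho>0$, it holds a little further, since $\Sigma_{\rho+s}=\Sigma_\rho(s)\setminus\Sigma_{\rho-s}$ for small $s$. Suppose that it holds below $\rho$, and let $x\in\Sigma_\rho$. Approach $x$ along a shortest path from $\Gamma_0$. The atoms of the approaching points lie in spheres, so their cardinalities are bounded. By Lemma \ref{sets}(ii), applied to a subsequence, $x$ lies in a member of $\F$ contained in $\Sigma_\rho$. So the claim holds for all $\rho$.

\emph{Step 2: The atoms define an equitable partition.}
List the values of $r$ at the vertices and at the local maxima, and add the midpoints between consecutive values. Make all points with these values of $r$ vertices. As classes take the atoms, the points of $\Gamma_0$, and $\Gamma\setminus\Gamma_0$.

Let $e,e'$ be edges between the same two consecutive levels, parametrized by $r$. Consider the set of intermediate $\rho$ for which $e(\rho)$ and $e'(\rho)$ lie in different atoms. It is open by Lemma \ref{sets}(i), applied to the atom of $e(\rho)$. It is relatively closed by Lemma \ref{sets}(ii). So the edges fall into \emph{bundles} whose cross sections are atoms. In particular $a$ is the same function on all edges of a bundle.

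Suppose that an edge of a bundle $\mathcal B$ has its upper end in a class $Y\ne\Gamma\setminus\Gamma_0$. Then $Y(s)\in\F$ contains a whole cross section of $\mathcal B$, so all upper ends lie in $Y$. The same holds for lower ends. Thus equally directed edges of $\mathcal B$ have the same type. Let $n_{\mathcal B}(y)$ be the number of edges of $\mathcal B$ at a vertex $y$. By Lemma \ref{sets}(ii), $n_{\mathcal B}(y)/\deg y$ is constant on each atom. Summing over the bundles of a given type shows that the partition is equitable.

\emph{Step 3: Conclusion.}
Two edges of one bundle would have distinct ends in the same class on a midpoint level. By asymmetry, each bundle is a single edge. Hence $G_0(\delta_ym)\in\V$ for all but finitely many $y$. Integration in $y$, density in $L^2$, and (S1) finish the proof.
\end{proof}

\subsection{Consequences for the nonlinear equation}
Put $F(u)=qu+au^3$. Let $\bar u$ be a finite energy solution of \eqref{eq} on $\Omega\times\R$ with $f=0$. For a wave $v$, Lemma \ref{stab} defines $u_v=\bar u+v+w$ by
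\[
w=-G_0\big(F(u_v)-F(\bar u)\big),\qquad w=0\text{ for }t\ll0 .
\]
For $v=W_0f$ this is the solution of \eqref{eq} that equals $\bar u$ for $t\ll0$. For $v=G_0S$ it is the solution with the force $S$. After $v$ has been generated, $u_v$ is a finite energy solution of \eqref{eq} with $f=0$.

\begin{lemma}\label{approx}
Let $\V$ be any linear space of waves. Let $v_*$ be a wave produced from $\V$ by the rule {\rm(S1)} or {\rm(S2)}, and let $v\in\V+\R v_*$. Then there are $v_{\kappa,n}\in\V$, generated together with $v$ in a fixed interval $[t_0,t_1]$, such that
\[
\lim_{\kappa\to0}\limsup_{n\to\infty}\|u_{v_{\kappa,n}}-u_v\|_{L^2(\Omega\times(t_0,t))}=0\quad\text{for all }t,\qquad
\lim_{\kappa\to0}\lim_{n\to\infty}u_{v_{\kappa,n}}[t_1]=u_v[t_1].
\]
The last two limits are weak limits in $\X^1$.
\end{lemma}

\begin{proof}
For (S1) this follows directly from Lemma \ref{stab}, with no dependence on $\kappa$. For (S2), write $v=v'-\lambda^3G_0(aM)$ with $v'\in\V$, and take $v_{\kappa,n}=v'+\lambda v_n$. By Lemma \ref{stab}, $u_{v_{\kappa,n}}-\lambda v_n$ converges locally uniformly to $u_\kappa=\bar u+v'+w_\kappa$, where
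\[
w_\kappa=-G_0\big(F(u_\kappa)-F(\bar u)+3\lambda^2aM_\kappa u_\kappa+\lambda^3aM\big).
\]
By the same lemma $u_\kappa\to u_v$ as $\kappa\to0$, and in both limits the states converge weakly. Finally, $\lim_n\|v_n\|_{L^2}^2\le C\kappa$.
\end{proof}

We write $u^f$ for the solution of \eqref{eq} that vanishes for $t\ll0$.

\begin{corollary}\label{dense}
Let $\Omega$ be asymmetric. Let $\mathcal Z$ be a set of locally bounded functions on $\Omega\times\R$ that contains $u^f$ for all $f\in C_c^\infty$. Suppose that $\mathcal Z$ contains every locally bounded $L^2_{\rm loc}$-limit of its elements that vanish before a common time. Then $\mathcal Z\supset C_c^\infty((\Omega\setminus V)\times\R)$.
\end{corollary}

\begin{proof}
Take $\bar u=0$. By Zorn's lemma there is a maximal linear space $\V$ of waves that satisfies (S0) and has $u_v\in\mathcal Z$ for all $v\in\V$. By Lemma \ref{approx} and maximality, it is saturated. A test function $u$ equals $u_v$ for $v=G_0(\Box u+F(u))$, and $v\in\V$ by Proposition \ref{sat}.
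\end{proof}

Let $\N\subset\X^1$ be the set of states that can be steered into every neighborhood of $0$ in $\X^1$.

\begin{corollary}\label{global}
If $\Omega$ is asymmetric and $\X^1\setminus\N$ is weakly sequentially closed, then $\N=\X^1$.
\end{corollary}

\begin{proof}
The set $\N$ is open and contains $0$. So it contains all states whose energy
\[
E=\int_\Omega\Big(\tfrac12u_t^2+\tfrac12u_x^2+\tfrac12qu^2+\tfrac14au^4\Big)dx
\]
is less than some $E_0>0$. No control leads from $\X^1\setminus\N$ into $\N$. Suppose that a solution $u$ with $f=0$ starts outside $\N$. Choose $t_n\to\infty$ such that $u[t_n]$ converges weakly. By Lemma \ref{flow}, the translates $u(\cdot,t_n+t)$ converge to a solution $\bar u$ with $\bar u[t]\notin\N$ for all $t\in\R$.

Take a maximal linear space $\V$ of waves that satisfies (S0) and is such that the final energy of $u_v$ is at least $E_0$ for all $v\in\V$. If $v\in\V$ is generated in $[t_0,t_1]$, then $u_v[t_1]\notin\N$. Otherwise a smooth control $f$ acting after $t_1$ would bring the energy below $E_0$, although $v+W_0f\in\V$. By Lemma \ref{approx}, weak closedness and maximality, $\V$ is saturated.

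Let $\theta(t)$ be smooth, equal to $1$ for $t\ll0$ and to $0$ for $t\gg0$. Then $S=\Box(\theta\bar u)+F(\theta\bar u)$ is in $L^2$ and has compact support, so $v=G_0S\in\V$. But $u_v=\theta\bar u$ has final energy $0$, a contradiction.
\end{proof}

\section{Linearization method}\label{lin}

In this section $\Omega$ is asymmetric. We study the linearized equation
\begin{equation}\label{linearized}
(\Box+q+P)v=0,\qquad v|_{\Gamma_0}=h,
\end{equation}
with homogeneous conditions at the other vertices.

\begin{proposition}\label{loop}
There are $T_0>0$, a solution $\bar u$ of \eqref{eq} with control $\bar f\in H_0^1(0,T_0)$, and a bounded linear map $B:\X^2\to H^1_0(0,T_0)$ with the following properties. First, $\bar u[0]=\bar u[T_0]=0$. Second, the solution of \eqref{linearized} with $P=3a\bar u^2$, $h=BZ$ and $v[0]=0$ satisfies $v[T_0]=Z$.
\end{proposition}

\subsection{Interaction of time-harmonic waves}
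Fix $\gamma_0,\dots,\gamma_N\in\Gamma_0$ and frequencies $z_0,\dots,z_N$. For $J\subset\{0,\dots,N\}$ put $z_J=\sum_{j\in J}z_j$, and define recursively
\begin{equation}\label{tree}
u_{\{j\}}=\hat W(z_j)1_{\gamma_j},\qquad
S_J=-a\sum u_{J_1}u_{J_2}u_{J_3},\quad u_J=\hat G(z_J)S_J\quad(|J|\ge2).
\end{equation}
The sum runs over the ordered partitions of $J$ into three nonempty sets. These are the multilinear terms of the formal solution of \eqref{eq} with $f=\sum\eps_je^{-iz_jt}1_{\gamma_j}$. We write $S(z_0,\dots,z_N)=S_{\{0,\dots,N\}}$.

An \emph{experiment} $\alpha$ consists of $N\ge1$, the vertices $\gamma_j$, and a vector $\nu\in\R^N$ with rationally independent entries such that $m\cdot\nu\ne\omega_j$ for all $m\in\mathbb Z^N$ and all $j$. Almost every $\nu$ qualifies. With $\one=(1,\dots,1)$ and $|m|=\sum|m_j|$, put
\[
\Pi(z)=\prod_{|m|\le N,\ m\ne\one}\Delta(z+m\cdot\nu)^{N+1},\qquad
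\sigma_\alpha(z)=\Pi(z-\one\cdot\nu)\,S(z-\one\cdot\nu,\nu).
\]
By \eqref{cramer}, $\sigma_\alpha$ is entire with values in $L^\infty(\Omega)$ and is $O(e^{C|\im z|})$. In particular it is bounded and Lipschitz on $\R$. Set
\[
\sigma_{\alpha j}=\int_\Omega\sigma_\alpha(\omega_j)\varphi_j\,dx .
\]
Lemma \ref{filter} below shows that an experiment acts as an additional scalar control, coupled to the mode $j$ by $\sigma_{\alpha j}$. We first prove that finitely many of these controls reach all modes, uniformly in the frequency.

\begin{lemma}\label{packet}
There are finitely many experiments $\alpha$ and numbers $c,\delta>0$ such that
\[
\sum_\alpha\Big|\sum_jd_j\sigma_{\alpha j}\Big|^2\ge c\sum_j|d_j|^2
\]
whenever $(d_j)$ is supported in $\{j:|\omega_j-\lambda|<\delta\}$ for some $\lambda\in\R$.
\end{lemma}

\begin{proof}
\emph{Step 1: An undetected sequence.}
Take a countable family of experiments in which the vectors $\nu$ are dense for each choice of $N$ and of the $\gamma_j$. If the lemma fails, a diagonal argument gives $\lambda_n\in\R$ and $\psi_n=\sum_{|\omega_j-\lambda_n|<1/n}d_j^n\varphi_j$ such that
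\[
\|\psi_n\|_{L^2}=1,\qquad \int_\Omega\sigma_\alpha(\lambda_n)\psi_n\,dx\to0\quad\text{for every $\alpha$ in the family}.
\]
Here we used that $\sigma_\alpha$ is Lipschitz and that the sums have boundedly many terms. By \eqref{eigen}, the $\psi_n$ are uniformly bounded. Passing to a subsequence, we may assume that $\lambda_n$ converges or $|\lambda_n|\to\infty$, and that $\Delta(\lambda_n+\cdot)\to\Delta_*\not\equiv0$.

Fix $N$ and the $\gamma_j$, and put
\[
H_n(\nu)=\int_\Omega S(\lambda_n-\one\cdot\nu,\nu)\,\psi_n\,dx,\qquad \nu\in\mathbb C^N .
\]
Multiply $H_n$ by $\Pi(\lambda_n-\one\cdot\nu)\prod_{\emptyset\ne J\subset\{1,\dots,N\}}\Delta(\nu_J)$. By \eqref{cramer} the products are entire in $\nu$ and locally uniformly bounded. They tend to zero on a dense subset of $\R^N$, and hence everywhere by Montel's theorem. The multipliers converge to an entire function that is not identically zero, because $m\neq\one$ in the definition of $\Pi$. Therefore
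\begin{equation}\label{Hn}
H_n(\nu)\to0\quad\text{for almost every }\nu\in(\R+i)^N .
\end{equation}

\emph{Step 2: Passage to the time domain.}
Fix $g\in C_c^\infty(\R;\R^{\Gamma_0})$. Let $P$ be locally bounded and vanish before some time $t_0$. Let $v_n^P$ be the solution of \eqref{linearized} with $h=e^{-i\lambda_nt}g$ that vanishes for \emph{large} $t$, and put
\[
y_n(P)=\int_\R\int_\Omega P\,v_n^P\,\psi_n\,e^{i\lambda_nt}\,dx\,dt .
\]
Only a bounded time interval $[t_0,t_1]$ matters here. We have $v_n^P=(1+G^-P)^{-1}v_n^0$, where $G^-$ is the time reversal of $G$. By \eqref{green}, each bounded $P$ has a neighborhood in $L^1(\Omega\times[t_0,t_1];\mathbb C)$ on which the $y_n$ are holomorphic and bounded uniformly in $n$.

Let $f\in C_c^\infty$. By \eqref{tree} and Fourier inversion, the coefficient of $\eps^N$ in $y_n(3a(u^{\eps f})^2)$ is
\[
-\frac1{N!\,(2\pi)^N}\sum_{\gamma_0,\dots,\gamma_N}\int_{(\R+i)^N}H_n(\nu)\,\hat g_{\gamma_0}(-\one\cdot\nu)\prod_{j=1}^N\hat f_{\gamma_j}(\nu_j)\,d\nu .
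\]
Indeed, the index $0$ belongs to $v_n^P$, and integration in $t$ sets $z_0=\lambda_n-\one\cdot\nu$. A nonempty proper subset $J$ has $\im z_J>0$ if $0\notin J$ and $\im z_J<0$ if $0\in J$. So the symbols in \eqref{tree} represent forward solutions for $u^{\eps f}$ and backward solutions for $v_n^P$, as required.

On the contour the $H_n$ are uniformly bounded, by Section \ref{char}. By \eqref{Hn} and dominated convergence, every Taylor coefficient tends to zero as $n\to\infty$. By Lemma \ref{stab}, $\eps\mapsto u^{\eps f}$ extends holomorphically to a neighborhood of $[0,1]$. Montel's theorem now gives $y_n(3a(u^f)^2)\to0$.

\emph{Step 3: Arbitrary potentials.}
The set $\mathcal Z$ of those $u$ for which $y_n(3au^2)\to0$ satisfies the hypotheses of Corollary \ref{dense}, since the $y_n$ are equicontinuous in $L^1$ at each bounded $P$. So $y_n(3a\eps^2u^2)\to0$ for every test function $u$ and every real $\eps$. By Montel's theorem the coefficient of $\eps^2$ tends to zero. Polarizing in $u$, we obtain
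\begin{equation}\label{weakzero}
v_n^0\,\psi_n\,e^{i\lambda_nt}\rightharpoonup0\quad\text{weakly$^*$ on bounded time intervals, for every }g.
\end{equation}

\emph{Step 4: The first arrival.}
Let $x_0$ be an interior point of a monotone arc, and let $\gamma\in\Gamma_0$ be nearest to it. Take $g=g_01_\gamma$, where $g_0$ is a narrow bump with $0\le g_0\le g_0(0)=1$. Near $(x_0,-r(x_0))$ only shortest paths contribute to the time reversal of \eqref{walk}, and their coefficients are positive. By \eqref{green}, in this region
\[
v_n^0=\beta e^{-i\lambda_n(t+r)}g_0(t+r)+O\Big(\sup_s\Big|\int_s^\infty e^{-i\lambda_nt}g_0\,dt\Big|\Big),\qquad \beta>0 .
\]

If $\lambda_n$ converges, we may assume that $\psi_n\to\psi\ne0$ uniformly. For narrow $g_0$ the limit of $v_n^0$ does not vanish near $(x_0,-r(x_0))$. Then \eqref{weakzero} gives $\psi(x_0)=0$ for every $x_0$, which is impossible.

If $|\lambda_n|\to\infty$, the error term tends to zero. By \eqref{eigen}, $\psi_n=A_ne^{i\lambda_nr}+B_ne^{-i\lambda_nr}+o(1)$ on the arc, with bounded $A_n,B_n$. Now \eqref{weakzero} gives $A_n\to0$. So $|\psi_n|$ is constant up to $o(1)$ on every monotone arc. Since $\psi_n$ is continuous and vanishes on $\Gamma$, it tends to zero uniformly. This contradicts $\|\psi_n\|_{L^2}=1$.
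\end{proof}

We fix these experiments. They will be carried out one after another, at widely separated times.

\begin{lemma}\label{moments}
There are $T_1,M,C\ge1$ with the following property. Let $T\ge1$, $t_\alpha\in[0,T]$ and $\|Z\|_2<\infty$. Then there are $g_\alpha\in H_0^1((t_\alpha,t_\alpha+T_1);\mathbb C)$, depending linearly on $Z$, such that
\[
\sum_\alpha\hat g_\alpha(\omega_j)\sigma_{\alpha j}=Z_j\quad\text{for all }j,\qquad \|g_\alpha\|_{H^1}\le CT^M\|Z\|_2 .
\]
\end{lemma}

\begin{proof}
We begin with the wave packet argument of \cite{RTTT}. For a finite sequence $(c_j)$ put $y_\alpha(t)=\sum_jc_j\sigma_{\alpha j}e^{i\omega_jt}$. Since the $\omega_j$ have bounded local density,
\[
\|y_\alpha\|^2_{L^2(s,s+1)}\le C\sum|c_j|^2\quad\text{for all }s.
\]
Let $\chi\ne0$ be a Schwartz function with $\hat\chi$ supported in $(-\delta,\delta)$. Apply Lemma \ref{packet} to $d_j=c_j\hat\chi(\omega_j-\lambda)$ and integrate in $\lambda$. By Plancherel's theorem, $\sum|c_j|^2\le C\sum_\alpha\|\chi y_\alpha\|^2_{L^2(\R)}$. The upper bound lets us absorb the contribution of large $|t|$. Hence, for large $T_1$ and $I=(-T_1/2,T_1/2)$,
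\begin{equation}\label{obs}
\sum|c_j|^2\le C\sum_\alpha\|y_\alpha\|^2_{L^2(I)} .
\end{equation}

Next we use the generalized Ingham theorem \cite{AM,BKL}. Let an increasing real sequence satisfy $\mu_{k+M}-\mu_k\ge M\vartheta$ with $\vartheta>0$. Split it into maximal chains with consecutive gaps less than $\vartheta$, so that each chain has at most $M$ terms. Then the divided differences of $\mu\mapsto e^{i\mu t}$ over the initial segments of the chains form a Riesz sequence in $L^2$ of any interval longer than $2\pi/\vartheta$.

This applies to the distinct $\omega_j$. By the Leibniz rule for divided differences, translation by $s$ acts on the functions of each chain by a matrix with entries $O((1+|s|)^M)$. So, for large $T_1$,
\[
\|y_\alpha\|_{L^2(I)}\le CT^M\|y_\alpha\|_{L^2(t_\alpha,t_\alpha+T_1)} .
\]
We insert this in \eqref{obs}. By duality there are $k_\alpha\in L^2(t_\alpha,t_\alpha+T_1)$, linear in $Z$ and of norm at most $CT^M\|Z\|_2$, with $\sum_\alpha\hat k_\alpha(\omega_j)\sigma_{\alpha j}=-i\omega_jZ_j$.

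Finally, there is a test function $\theta$ with $\hat\theta(0)=1$ and $\hat\theta(\omega_j)=0$ for all $j$. To obtain it, multiply the transform of a test function by $z^{-l}\Delta(z)$, where $l$ is the order of $\Delta$ at $0$. For large $T_1$, a translate $\theta_\alpha$ of $\theta$ is supported in $(t_\alpha,t_\alpha+T_1)$. Define $g_\alpha$ by $g_\alpha'=k_\alpha-\hat k_\alpha(0)\theta_\alpha$.
\end{proof}

\subsection{Isolating one interaction}
Fix an experiment $\alpha$. Since $m\cdot\nu\ne\omega_j$, equation \eqref{eq} with $f=2\eps\sum_{j=1}^N\cos(\nu_jt)1_{\gamma_j}$ has a formal solution
\begin{equation}\label{formal}
u=\sum_{k\ge1}\eps^k\sum_{|m|\le k}u_{km}(x)e^{-im\cdot\nu t}.
\end{equation}
Write $3au^2=\sum_{k\ge2}\eps^kP_k$. For $g\in H^1_0(t_\alpha,t_\alpha+T_1)$, define $h_g$ and $S_g$ by
\[
\hat h_g(z)=\Pi(z)\,\hat g(z+\one\cdot\nu)\,1_{\gamma_0},\qquad \hat S_g(z)=\sigma_\alpha(z)\hat g(z).
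\]
The terms of the formal solution of \eqref{linearized} with control $h_g$ are
\[
v_0=Wh_g,\qquad v_k=-G\sum_{2\le l\le k}P_lv_{k-l}.
\]

\begin{lemma}\label{filter}
There is $T_2$, independent of $g$ and $t_\alpha$, such that $h_g$, $S_g$, $v_0,\dots,v_{N-1}$ and $v_N-GS_g$ vanish for $|t-t_\alpha|>T_2$. On the interval $|t-t_\alpha|\le T_2$ we have $\|h_g\|_{H^1}+\sum_{k\le N}\|v_k\|_\E\le C\|g\|_{H^1}$.
\end{lemma}

\begin{proof}
For $\im z>0$, the transform $\hat v_k(z)$ is a finite sum of terms
\[
\pm\hat G(z_0+m^l\cdot\nu)\,p_l\cdots\hat G(z_0+m^1\cdot\nu)\,p_1\,\hat W(z_0)\hat h_g(z_0),\qquad z_0=z-m^l\cdot\nu .
\]
Here $m^0=0$, the function $p_i$ is the coefficient of frequency $(m^i-m^{i-1})\cdot\nu$ in $P_{k_i}$, and $k_1+\dots+k_l=k$. In particular $|m^i|\le k_1+\dots+k_i$.

Let $k\le N$. Then $m^i=\one$ is possible only for $k=N$ and $i=l$. In all other terms, $\Pi(z_0)$ supplies a factor $\Delta$ for $\hat W$ and for each $\hat G$. By \eqref{cramer} and the Paley--Wiener theorem, these terms are transforms of functions supported within a fixed distance of $\operatorname{supp}g$. The same is true of $\hat h_g$ and $\hat S_g$.

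The terms with $k=N$ and $m^l=\one$ are those in which each exponential $e^{-i\nu_jt}$ of $f$ is used exactly once. By \eqref{tree} their sum is $\hat G(z)\sigma_\alpha(z)\hat g(z)$. The estimates follow from Lemma \ref{linest}, since $\Pi$ is bounded on $\R$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{loop}]
\emph{Step 1: An approximately closed trajectory.}
Number the experiments $\alpha=0,\dots,n-1$. Put $\delta=\eps^{1/(2M)}$ and $T=3n/\delta$, and let $\chi\in C_c^\infty(0,3)$ equal $1$ on $[1,2]$. On the interval where $s=\delta t-3\alpha\in[0,3]$ we use the data of the experiment $\alpha$ and the control
\[
f_\eps=2\eps\chi(s)\sum_{j=1}^N\cos(\nu_jt)1_{\gamma_j}.
\]
We look for a formal solution
\[
\sum_{k\ge1,\ l\ge0}\eps^k\delta^l\sum_{|m|\le k}u_{klm}(x,s)e^{-im\cdot\nu t}.
\]
The equation prescribes $(-\partial_x^2+q-(m\cdot\nu)^2)u_{klm}$ in terms of coefficients with smaller $k+l$. It is uniquely solvable because $m\cdot\nu\ne\omega_j$. By induction the coefficients are smooth in $s$, with values in $H^1(\Omega)$, and vanish outside $\operatorname{supp}\chi$. For $s\in[1,2]$ the series reduces to \eqref{formal}.

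Given $K$, we truncate the series at a sufficiently high order. We obtain a real function $u_\eps$ on $\Omega\times[0,T]$ that vanishes near $t=0$ and $t=T$, satisfies the vertex conditions with control $f_\eps$, and obeys, for small $\eps$,
\[
\|u_\eps\|_\E+\|\partial_tu_\eps\|_\infty\le C\eps,\qquad \|\rho_\eps\|_\Y\le\eps^K,\qquad \rho_\eps:=(\Box+q)u_\eps+au_\eps^3 .
\]

\emph{Step 2: The linearization at $u_\eps$.}
Let $P=3au_\eps^2$. Then
\begin{equation}\label{smallP}
\|Pv\|_\Y\le C\eps^2T\|v\|_\E\le C\eps\|v\|_\E .
\end{equation}
So the estimates of Lemma \ref{linest} remain true when $P$ is added to the potential.

Put $t_\alpha=(3\alpha+\frac32)/\delta$. For $g$ as in Lemma \ref{filter}, consider $\tilde v=\sum_{k\le N}\eps^{k-N}v_k$. On $|t-t_\alpha|\le T_2$ we have $P=\sum_{k\le N}\eps^kP_k+O(\eps^{N+1})$, together with one time derivative. Before this interval $\tilde v=0$. After it $\tilde v=GS_g$, whose energy is at most $C\|g\|_{H^1}^2$. With \eqref{smallP}, this gives
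\[
\|(\Box+q+P)\tilde v\|_\Y\le C\eps\|g\|_{H^1}.
\]
By Lemma \ref{linest}, the control $\eps^{-N}h_g$ steers \eqref{linearized} from rest to $(GS_g)[T]$, up to an error $O(\eps\|g\|_{H^1})$ in $\X^2$.

Given $Z\in\X^2$, apply Lemma \ref{moments} to $U(-T)Z$ and add the controls of all the experiments. By \eqref{moment}, the final state is $Z$ up to an error $O(\eps T^M\|Z\|_2)=O(\eps^{1/2}\|Z\|_2)$ in $\X^2$. A Neumann series removes the error, and we take real parts. We obtain a linear map $B_\eps:\X^2\to H^1_0(0,T)$ such that $B_\eps Z$ steers \eqref{linearized} from rest to $Z$. For small $\eps$ its norm is at most $\eps^{-p}$, with $p$ independent of $K$.

\emph{Step 3: Closing the trajectory.}
For $S\in\Y$, solve $(\Box+q+P)v=S$ from rest with zero control. The final state lies in $\X^2$, and we cancel it by means of $B_\eps$. This defines a linear map $\mathcal T:\Y\to\E$. The function $\mathcal TS$ solves the same equation with a control in $H_0^1(0,T)$, and it has zero initial and final states. After enlarging $p$, we have $\|\mathcal T\|\le\eps^{-p}$.

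Fix $K$ large in terms of $p$, and then take $\eps$ small. By \eqref{prod}, the map
\[
v\mapsto-\mathcal T(\rho_\eps+3au_\eps v^2+av^3)
\]
is a contraction of the ball of radius $2\eps^{K-p}$ in $\E$. If $v$ is its fixed point, then $\bar u=u_\eps+v$ solves \eqref{eq} and $\bar u[0]=\bar u[T]=0$.

Replace $P$ by $3a\bar u^2$. By Lemma \ref{linest}, the final state produced by $B_\eps Z$ changes by at most $\eps^{K-p'}\|Z\|_2$ in $\X^2$, with $p'$ independent of $K$. For $K>p'$, another Neumann series gives $B$. We fix this $\eps$ and put $T_0=T$.
\end{proof}

\section{Control problem for general graphs}\label{general}

Proposition \ref{loop} and the inverse function theorem give exact controllability near rest. We need more, namely control of states that are large in energy and small only in a weaker norm.

\begin{lemma}\label{step}
Let $\Omega$ be asymmetric. For every $R>0$ there is $\eta=\eta(R)\in(0,1)$ such that, if
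\[
\|X\|_1\le R,\qquad \|X\|_0\le\eta,\qquad \|Y\|_2\le\eta,
\]
then $X$ can be steered to $U(T_0)X+Y$ in time $T_0$.
\end{lemma}

\begin{proof}
Let $v_{X,Z}$ solve \eqref{linearized} with $P=3a\bar u^2$, initial state $X$ and control $BZ$. By Lemma \ref{linest},
\[
v_{X,Z}[T_0]=U(T_0)X+AX+Z
\]
with a bounded operator $A:\X^1\to\X^2$. The map $(X,Z)\mapsto v_{X,Z}$ is bounded from $\X^1\times\X^2$ to $\E$, and so it is compact into the continuous functions. Hence for every $\kappa>0$,
\begin{equation}\label{ehrling}
\|v_{0,Z}\|_\infty\le\kappa\|Z\|_2+C_\kappa\|Z\|_1,\qquad
\|v_{X,-AX}\|_\infty\le\kappa\|X\|_1+C_\kappa\|X\|_0 .
\end{equation}
For a small $\rho>0$ to be fixed, choose $\eta$ so that the hypotheses imply $\|v_{X,Y-AX}\|_\infty\le\rho$. Put
\[
\mathcal K=\{Z:\ \|Z\|_2\le1,\ \|v_{0,Z}\|_\infty\le\rho\}.
\]
This set is convex, and it is compact in $\X^1$.

For $Z\in\mathcal K$, let $\bar u+v$ solve \eqref{eq} with initial state $X$ and control $\bar f+B(Y-AX+Z)$. Then $v=v_{X,Y-AX+Z}+w$, where $w$ has zero initial and boundary data and
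\[
(\Box+q+P)w=-3a\bar uv^2-av^3 .
\]
On every initial time interval we have $\|w\|_\E\le C(\|v\|_\infty^2+\|v\|_\infty^3)$. For small $\rho$, continuity in time gives $\|v\|_\infty\le3\rho$ and $\|v\|_\E\le C_R$. By Lemma \ref{linest}, the state $Q(Z)=w[T_0]$ satisfies
\[
\|Q(Z)\|_1\le C\rho^2,\qquad \|Q(Z)\|_2\le C_R'\,\rho,
\]
with constants independent of $\rho$. Take $\kappa=1/(2C_R')$ in the first inequality of \eqref{ehrling}, and then take $\rho$ small. It follows that $-Q$ maps $\mathcal K$ into itself.

Convergence in $\mathcal K$ implies weak convergence in $\X^2$, so $Q$ is continuous by Lemma \ref{flow}. Schauder's theorem gives $Z\in\mathcal K$ with $Z+Q(Z)=0$. For this $Z$ the final state is $U(T_0)X+Y$.
\end{proof}

\begin{lemma}\label{open}
If $\Omega$ is asymmetric, then $\N=\X^1$.
\end{lemma}

\begin{proof}
First let $\|X\|_1\le R$ and $\|X\|_0\le\eta(R)$. Let $X'$ be the projection of $X$ onto the modes with $|j|\le J$, and take an integer $k>\|X'\|_2/\eta(R)$. The states $U(lT_0)(X-\frac lkX')$, $l=0,\dots,k$, satisfy the same two bounds as $X$. By Lemma \ref{step}, each can be steered to the next. The last one has norm $\|X-X'\|_1$, which is arbitrarily small for large $J$. So $X\in\N$.

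Now let $X\in\N$ and $X_n\rightharpoonup X$ in $\X^1$. Put $R=2+\sup_n\|X_n-X\|_1$. Steer $X$ in some time $T$ to a state $X'$ with $\|X'\|_1<1$ and $\|X'\|_0<\eta(R)$. By Lemma \ref{flow}, the same control steers $X_n$ to
\[
X'+U(T)(X_n-X)+o(1)\quad\text{in }\X^1 .
\]
Since $\|X_n-X\|_0\to0$, the first part shows that $X_n\in\N$ for large $n$. Thus $\X^1\setminus\N$ is weakly sequentially closed, and Corollary \ref{global} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{open}, every state can be steered into the open set
\[
\mathcal O=\{X\in\X^1:\ \|X\|_1<1,\ \|X\|_0<\eta(1)\}.
\]
By continuity the control can be taken in $C_c^\infty$, and it works for all nearby initial states. The closed ball of radius $R$ in $\X^2$ is compact in $\X^1$, so finitely many smooth controls serve the whole ball. By Lemma \ref{flow}, the resulting states $X''\in\mathcal O$ are bounded in $\X^2$.

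Take an integer $k>\sup\|X''\|_2/\eta(1)$. By Lemma \ref{step} we can pass through the states $(1-\frac lk)U(lT_0)X''$, $l=0,\dots,k$, and arrive exactly at rest. We may stay at rest as long as we wish. So there is one time in which every state of the ball can be steered to $0$. Equation \eqref{eq} is invariant under time reversal, so in the same time $0$ can be steered to every state of the ball. This proves the first assertion.

For the second, let $X\in\X^1$ and $X'\in\X^2$. Steer $X$ close to $0$, and then apply a control that steers $0$ to $X'$. The final state is close to $X'$ in $\X^1$, and $\X^2$ is dense in $\X^1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{iff}]
Theorem \ref{main} shows that (1) implies (2), and clearly (2) implies (3). Suppose that an equitable partition has two distinct vertices $x,y\notin\Gamma$ in one class. Call a function \emph{even} if it has the same restriction to any two directed edges of the same type.

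At a vertex outside $\Gamma$, the wave leaving along an edge equals twice the mean of all arriving waves, minus the wave arriving along that edge. If the arriving waves depend only on the type, this mean is the same at all vertices of a class. At $\Gamma$ the same rule holds with the boundary value in place of twice the mean. Hence $W_0f$ is even and $G_0$ preserves evenness. So does $F$, since $q$ is constant. By Picard iteration on successive time intervals, the solution of $u=W_0f-G_0F(u)$ is even. Thus $u^f(x,t)=u^f(y,t)$ for all $f$ and $t$, and (3) fails.
\end{proof}

\begin{proof}[Proof of Corollary \ref{inverse}]
The Neumann traces of finite energy solutions belong to $L^2_{\rm loc}$, by d'Alembert's formula, and $dE/dt=-\sum_{\gamma\in\Gamma_0}f_\gamma'\,\partial u(\gamma,t)$. So for any control, the difference of the energies of the two solutions is constant. Steer to rest an initial state whose energy is at least that of the other. The other solution then ends with energy at most $0$, so it also ends at rest. By uniqueness backward in time, the two solutions coincide.
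\end{proof}

We finish by showing that asymmetry is the typical case.

\begin{proposition}\label{generic}
Suppose that $\Omega$ has no loops and no vertices of degree $2$ outside $\Gamma$. Suppose that the edge lengths satisfy $\sum_ek_el_e\ne0$ for every nonzero integer vector with all $|k_e|\le2$. Then $\Omega$ is asymmetric.
\end{proposition}

\begin{proof}
Given an equitable partition, call two points equivalent if they occupy the same position on directed edges of the same type. A shortest path to $\Gamma_0$ can be copied, type by type, from any equivalent starting point. So equivalent points have the same value of $r$, and the same fraction of directions in which $r$ decreases.

Call a point \emph{special} if it is an original vertex outside $\Gamma_0$ or a local maximum of $r$ inside an edge. At such a maximum on an edge $e$ with ends $y,y'$, we have $2r=r(y)+r(y')+l_e$, and $e$ lies on no shortest path from $\Gamma_0$ to a vertex. The hypothesis therefore implies that each vertex has a unique shortest path to $\Gamma_0$, and that $r$ takes distinct values at the special points. The fraction of decreasing directions is $1/\deg y\ne1/2$ at a special vertex $y$. It is $1$ at a maximum and $1/2$ at all other points outside $\Gamma_0$. So a special point is equivalent only to itself.

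Suppose that two distinct points are equivalent. Move both in the direction of decreasing $r$. They remain equivalent, so the first original vertex that they meet is the same. Moving in the direction of increasing $r$, they likewise reach the same special point, from two different directions. This point must be a maximum inside an edge, and that edge is then a loop. This contradicts the hypothesis.
\end{proof}

\section{Direct problem}\label{direct}

\begin{lemma}\label{linest}
On $[0,T]$ with $T\ge1$, and with $C$ independent of $T$,
\[
\|GS\|_\E\le C\|S\|_{L^1(0,T;L^2)},\qquad \|(GS)[T]\|_2\le C\|S\|_\Y,\qquad \|Wh\|_\E\le CT\|h\|_{H^1_0},
\]
and
\begin{equation}\label{prod}
\|av_1v_2v_3\|_\Y\le CT\sum_i\|v_i\|_\E\prod_{k\ne i}\|v_k\|_\infty .
\end{equation}
\end{lemma}

\begin{proof}
The first estimate follows from Duhamel's formula, since $U(t)$ is unitary. One integration by parts in time in \eqref{moment} gains a factor $\omega_j^{-1}$ and gives the second. If $h$ is supported in an interval of length $2$, the third follows from \eqref{walk}, the identity $W=W_0-GqW_0$, and conservation of energy. A partition of unity gives the general case. Estimate \eqref{prod} is the Leibniz rule in $t$.
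\end{proof}

\begin{lemma}\label{stab}
Let $c_0,c_1,c_2\in L^\infty(\Omega\times[t_0,t_1])$ be real. The equation
\[
w=-G_0(aw^3+c_2w^2+c_1w+c_0),\qquad w[t_0]=0,
\]
has a unique bounded solution on $[t_0,t_1]$. It belongs to $\E$ and depends real analytically on the $c_i$. If $c_i^n\rightharpoonup c_i$ weakly$^*$, then $w_n\to w$ uniformly and $w_n[t_1]\rightharpoonup w[t_1]$ in $\X^1$.
\end{lemma}

\begin{proof}
Local existence and uniqueness follow from \eqref{green} by contraction, and $w\in\E$ by Lemma \ref{linest}. The quantity $e=\int(\frac12w_t^2+\frac12w_x^2+\frac14aw^4)\,dx$ satisfies
\[
e'=-\int_\Omega w_t(c_2w^2+c_1w+c_0)\,dx\le C(1+e).
\]
So $w$ exists on the whole interval, and $\|w\|_\E$ is bounded in terms of the $\|c_i\|_\infty$. For bounded $P$, the Volterra operator $1+G_0P$ is invertible on $L^\infty$. The implicit function theorem therefore gives analyticity.

If the coefficients converge weakly$^*$, the $w_n$ are bounded in $\E$, and so they have uniformly convergent subsequences. Along such a subsequence the sources converge weakly$^*$. The limit solves the equation and hence equals $w$. The states converge weakly by Duhamel's formula.
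\end{proof}

\begin{lemma}\label{flow}
For $X\in\X^1$ and $f\in H_0^1(0,T)$, problem \eqref{eq} has a unique solution $u\in\E$ with $u[0]=X$, and
\[
u[T]=U(T)X+(Wf)[T]-G(au^3)[T].
\]
The last term is bounded in $\X^2$ on bounded sets of data. If $(X_n,f_n)\rightharpoonup(X,f)$, then $u_n\to u$ uniformly, and the last term converges in $\X^1$. If $f\in C_c^\infty(0,T)$, then $(Wf)[T]\in\X^2$.
\end{lemma}

\begin{proof}
Subtract from $u$ the solution with the same data and $a=q=0$, and apply Lemma \ref{stab}. The subtracted solution depends linearly and boundedly on the data, with values in $\E$. So it converges uniformly when the data converge weakly, and by Lemma \ref{stab} so does $u_n$. The claims about $G(au^3)[T]$ follow from Lemma \ref{linest}. For smooth $f$, the function $\partial_tWf=Wf'$ has finite energy, and therefore $(Wf)[T]\in\X^2$.
\end{proof}

\end{document}
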